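\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\C{\mathbb C}
\newcommand\V{\mathcal V}
\newcommand\hv{h^\vee}
\newcommand\hb{\bar h^\vee}
\newcommand\vac{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Yangians and minimal $W$-algebras]{Yangians and minimal $W$-algebras: a short proof of the coincidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac, M\"oseneder Frajria and Papi showed that one quadratic polynomial $p(k)$ governs both the OPE of the weight $3/2$ fields in the minimal $W$-algebra of a simple Lie algebra $\g$ and the poles of the $R$-matrix of the Yangian module $\g\oplus\C$. We give a short uniform proof. Its main step evaluates Drinfeld's cubic relation on two Cartan elements, one of them proportional to the highest coroot, and yields the constant term of $p(k)$ in factored form.
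\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra of rank at least two, with highest root $\theta$ and dual Coxeter number $\hv$. Drinfeld \cite[Theorem 8]{Dr} found an action of the Yangian $Y(\g)$ on $\V=\g\oplus\C$, whose definition involves a constant $\delta$. Chari and Pressley \cite{CP} computed the $R$-matrix of $\V$. Its trivial and adjoint blocks have poles at $1$, at $\hv/2$ and at two further points $r_1,r_2$, whose product is $-2\delta$.

The universal minimal $W$-algebra $W^k(\g,\theta)$ was described by generators and $\lambda$-brackets in \cite{KW,KW2}. Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se \cite{AKMPP} observed that the leading term in the OPE of its weight $3/2$ generators is given by a monic quadratic polynomial $p(k)$. Kac, M\"oseneder Frajria and Papi \cite{KMP} then proved that
\begin{equation}\label{main}
p(k)=k^2+\Big(\frac{\hv}{2}+1\Big)k-2\delta,
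\end{equation}
so that $p(k)=(k+r_1)(k+r_2)$. In this note we give a simpler proof of their theorem, which is stated in full as Theorem \ref{finale}.

The proof in \cite{KMP} evaluates Drinfeld's relation on root vectors. A long calculation expresses $\delta$ through the Casimir eigenvalues of the components $\g_i^\natural$ of the centralizer of the $sl(2)$ attached to $\theta$. To turn this expression into \eqref{main}, the authors use formulas for $\dim\g$ and for the rescaled dual Coxeter numbers $\hb_i$ of the components. These come from a study of $\bigwedge^2\g_{-1/2}$ and of the Jacobi identities in $W^k(\g,\theta)$.

We evaluate the relation on Cartan elements, which gives a sum over triples of roots adding up to zero. An equivalent sum appears in \cite[Remark 4.2]{KMP}, where it is set aside as less convenient. The new point is the choice of the two elements: one is half the coroot of $\theta$, and the other lies in a single component $\g_i^\natural$. Only two kinds of triples then contribute, and each kind sums to a trace that is read off from the Killing form. The result is
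$$
-2\delta=\frac{\hv-\hb_i}{2}\Big(1+\frac{\hb_i}{2}\Big)\qquad\text{for every }i.
$$
The same two factors appear on applying a current to the Kac--Wakimoto bracket, and \eqref{main} follows. No dimension formula and no separate treatment of one, two or three components is needed.

No result of \cite{KMP} or \cite{AKMPP} is assumed. Apart from standard facts on simple Lie algebras, the proof of \eqref{main} uses the $\lambda$-brackets of \cite{KW,KW2}, which describe the $W$-algebra. We do not revisit the side results of \cite{KMP}, such as the dimension formulas or the reconstruction of these brackets from the Jacobi identity. We do include proofs of two facts of Drinfeld and of Chari--Pressley on which the coincidence rests:
\begin{enumerate}
\item {\it Existence of $\delta$:} see Theorem \ref{drinfeld}.
\item {\it Poles of the $R$-matrix:} in Theorem \ref{Rmatrix} the right hand side of \eqref{main} appears as a $2\times2$ determinant, so the computation of \cite{CP} need not be quoted.
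\end{enumerate}

\section{Yangians}
\subsection{Notation and defining relations}
Fix a Cartan subalgebra $\h$ and normalize the invariant form by $(\theta|\theta)=2$, so that the Killing form is $2\hv(\cdot|\cdot)$. Let $\{X_\lambda\}$ be an orthonormal basis of $\g$. The Yangian is generated by $U(\g)$ and by elements $J(X)$, linear in $X\in\g$, with the relations $[X,J(Y)]=J([X,Y])$ and
\begin{equation}\label{cubic}
\sum_{\rm cyc}[J(X),J([Y,Z])]=\sum_{\lambda,\mu,\nu}\big([X,X_\lambda]\,\big|\,[[Y,X_\mu],[Z,X_\nu]]\big)\{X_\lambda,X_\mu,X_\nu\}.
\end{equation}
The first sum runs over the cyclic permutations of $X,Y,Z$, and $\{z_1,z_2,z_3\}=\frac1{24}\sum_{\pi\in S_3}z_{\pi(1)}z_{\pi(2)}z_{\pi(3)}$. By the first relation, the left hand side equals the expression $[J(X),[J(Y),Z]]-[X,[J(Y),J(Z)]]$ used in \cite{Dr}. The remaining relation of \cite{Dr} is needed only for $sl(2)$; see \cite[Theorem 2.6]{GRW}.

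Let $\V=\g\oplus\C\eps$ be the sum of the adjoint and the trivial $\g$-module. For $\delta\in\C$ put
\begin{equation}\label{action}
J(X)Y=(X|Y)\eps,\qquad J(X)\eps=\delta X\qquad(X,Y\in\g).
\end{equation}
The relation $[X,J(Y)]=J([X,Y])$ holds on $\V$ for every $\delta$, by invariance of the form.

\subsection{The cubic relation on \texorpdfstring{$\V$}{V}}
Set $\omega(X,Y,Z)=([X,Y]|Z)$. Let $F_{X\wedge Y}$ be the symmetric trilinear form on $\g$ defined by
$$
F_{X\wedge Y}(a,a,a)=((\ad a)^3X|Y).
$$
Since $(\ad a)^3$ is skew, this defines a linear map $\xi\mapsto F_\xi$ on $\bigwedge^2\g$. We pair bivectors and trilinear forms by
\begin{gather*}
(X\wedge Y|A\wedge B)=(X|A)(Y|B)-(X|B)(Y|A),\\
(F|F')=\sum_{\lambda,\mu,\nu}F(X_\lambda,X_\mu,X_\nu)F'(X_\lambda,X_\mu,X_\nu).
\end{gather*}

\begin{lemma}\label{criterion}
Let $X,Y,Z\in\g$ and $\xi=X\wedge[Y,Z]+Y\wedge[Z,X]+Z\wedge[X,Y]$. Relation \eqref{cubic} holds on $\V$ if and only if
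\begin{equation}\label{crit}
12\,\delta\,(\xi|\eta)=(F_\xi|F_\eta)\qquad\text{for all }\eta\in\textstyle\bigwedge^2\g.
\end{equation}
\end{lemma}
\begin{proof}
Let $D=\ad a$, and let $D_1,D_2,D_3$ be its actions on the three factors of $\g^{\otimes3}$. The form $\omega$ vanishes on the image of $D_1+D_2+D_3$, and this operator divides $D_1^3+D_2^3+D_3^3-3D_1D_2D_3$. Hence
\begin{equation}\label{DC}
\big([X,a]\,\big|\,[[Y,a],[Z,a]]\big)=-\omega(DX,DY,DZ)=-\tfrac13F_\xi(a,a,a).
\end{equation}
So the right hand side of \eqref{cubic} is $-\frac1{12}\sum F_\xi(X_\lambda,X_\mu,X_\nu)X_\lambda X_\mu X_\nu$. Applying it to $A\in\g$ and pairing with $B\in\g$ gives $-\frac1{12}(F_\xi|F_{A\wedge B})$.

By \eqref{action}, $[J(X),J(Y)]A=\delta\big((Y|A)X-(X|A)Y\big)$. Thus the same matrix coefficient of the left hand side of \eqref{cubic} is $-\delta(\xi|A\wedge B)$. Finally, both sides preserve $\g$ and kill $\eps$.
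\end{proof}

Identity \eqref{DC} is equivalent to \cite[Lemma 2.2(1)]{KMP}, which is credited there to De Concini and proved by expanding brackets. The next argument also follows \cite{KMP}, except that we use $\Aut\g$ to treat all types together.

\begin{theorem}[Drinfeld]\label{drinfeld}
There is exactly one $\delta$ for which \eqref{action} makes $\V$ a $Y(\g)$-module.
\end{theorem}
\begin{proof}
The bivectors $\xi$ of Lemma \ref{criterion} are not all zero. By the Jacobi identity they lie in the kernel $U_2$ of the bracket $\bigwedge^2\g\to\g$. By \cite{Ko}, $U_2$ does not contain the adjoint module, and it is either irreducible or, for $\g=sl(n)$, the sum of two inequivalent irreducibles exchanged by $X\mapsto-X^T$. Hence $U_2$ is an irreducible $\Aut\g$-module of multiplicity one in $\bigwedge^2\g$. By Schur's lemma, the invariant pairing $(F_\xi|F_\eta)$ on $U_2\times\bigwedge^2\g$ is a multiple of $(\xi|\eta)$. Now apply Lemma \ref{criterion}.
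\end{proof}

From now on $\delta$ denotes this constant.

\section{The minimal grading}
Take root vectors $x_{\pm\theta}$ with $(x_\theta|x_{-\theta})=\frac12$ and let $x=[x_\theta,x_{-\theta}]$. Then $(x|x)=\frac12$, and $\ad x$ grades $\g$ as
$$
\g=\C x_{-\theta}\oplus\g_{-1/2}\oplus\g_0\oplus\g_{1/2}\oplus\C x_\theta,\qquad \g_0=\C x\oplus\g^\natural,
$$
where $\g^\natural\neq0$ is the centralizer of $x_\theta$ and $x_{-\theta}$. The Lie algebra $\g^\natural$ is the orthogonal sum of its {\it components} $\g_i^\natural$: its simple ideals and, when nonzero, its center, which is then one-dimensional.

The space $\g_{-1/2}$ carries the $\g^\natural$-invariant symplectic form $\langle v,w\rangle=(x_\theta|[v,w])$. As a $\g^\natural$-module it is dual to $\g_{1/2}$, and it is either irreducible or the sum of an irreducible module and its dual (see \cite{KW}). We write $av=[a,v]$ for $a\in\g^\natural$, $v\in\g_{-1/2}$.

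Define $\hb_i\ge0$ by requiring that the Killing form of $\g_i^\natural$ be $2\hb_i(\cdot|\cdot)$. These are the numbers denoted in the same way in \cite{KMP}. Set
$$
m_i=\hv-\hb_i.
$$

\begin{lemma}\label{grading}
For every component $\g_i^\natural$:
\begin{enumerate}
\item $\tr_{\g_{\pm1/2}}(\ad a\,\ad b)=m_i(a|b)$ for $a,b\in\g_i^\natural$;
\item $[\g_i^\natural,\g_{-1/2}]=\g_{-1/2}$, and $m_i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The two traces are equal by duality. Their sum is the difference between the Killing forms of $\g$ and of $\g_i^\natural$.

(2) If the equality fails, $\g_i^\natural$ kills an irreducible summand of $\g_{-1/2}$ and hence also its dual. It then kills $\g_{\pm1/2}$ and is a proper ideal of $\g$, which is impossible. In particular some real $t\in\h\cap\g_i^\natural$ acts nontrivially on $\g_{-1/2}$, and $m_i>0$ follows from (1) with $a=b=t$.
\end{proof}

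\section{Computing \texorpdfstring{$\delta$}{delta}}
\begin{proposition}\label{delta}
For every component $\g_i^\natural$,
$$
\delta=-\tfrac18\,(\hv-\hb_i)(\hb_i+2).
$$
\end{proposition}
\begin{proof}
Choose $t\in\h\cap\g_i^\natural$ with $(t|t)=1$, and apply Lemma \ref{criterion} to $(X,Y,Z)=(t,x_\theta,x_{-\theta})$. Since $t$ commutes with $x_{\pm\theta}$, we have $\xi=t\wedge x$ and $(\xi|\xi)=\frac12$. Taking $\eta=\xi$ gives
\begin{equation}\label{norm}
6\delta=(F|F),\qquad F=F_{t\wedge x}.
\end{equation}

By invariance of the form, $F(a,a,a)=-\omega(a,[t,a],[x,a])$. Polarizing on weight vectors $a,b,c$ of weights $\alpha,\beta,\gamma$ (roots or zero), we obtain
$$
F(a,b,c)=-\tfrac16\,\omega(a,b,c)\det\begin{pmatrix}1&1&1\\ \alpha(t)&\beta(t)&\gamma(t)\\ \alpha(x)&\beta(x)&\gamma(x)\end{pmatrix}.
$$
Now $\omega(a,b,c)=0$ unless $\alpha+\beta+\gamma=0$. In that case the determinant is $3A(\alpha,\beta)$, where
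$$
A(\alpha,\beta)=\alpha(t)\beta(x)-\alpha(x)\beta(t).
$$

Let $a,b,c$ run over a basis of $\g$ consisting of weight vectors, and let $a^*,b^*,c^*$ be the dual basis vectors, which have the opposite weights. Then
\begin{equation}\label{triangles}
(F|F)=\sum_{a,b,c}F(a,b,c)F(a^*,b^*,c^*)=\tfrac14\sum_{a,b,c}A(\alpha,\beta)^2\,\omega(a,b,c)\,\omega(a^*,b^*,c^*).
\end{equation}
The summand is symmetric in $a,b,c$. For fixed $a,b$, the sum over $c$ contributes
$$
\tfrac14A(\alpha,\beta)^2([a,b]|[a^*,b^*])=-\tfrac14A(\alpha,\beta)^2([a^*,[a,b]]|b^*).
$$
We sort the terms by the degrees $(\alpha(x),\beta(x),\gamma(x))$, which add up to zero. Up to order there are the following possibilities.

\smallskip
\noindent{\it Degrees $(0,0,0)$ or $(1,-1,0)$.} Here $\alpha$ and $\beta$ both vanish on $x$ or both vanish on $t$, so $A(\alpha,\beta)=0$.

\smallskip
\noindent{\it Degrees $(0,\frac12,-\frac12)$, in six orders.} Here $A(\alpha,\beta)=\alpha(t)/2$, so only roots $\alpha$ of $\g_i^\natural$ matter. For these $\sum\alpha(t)^2=2\hb_i$. By Lemma \ref{grading}(1), each order contributes
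$$
-\tfrac1{16}\sum_\alpha\alpha(t)^2\tr_{\g_{1/2}}(\ad a^*\ad a)=-\tfrac18\,\hb_i\,m_i.
$$

\noindent{\it Degrees $(\mp1,\pm\frac12,\pm\frac12)$, in three orders for each sign.} Here $\alpha=\mp\theta$ and $A(\alpha,\beta)^2=\beta(t)^2$. Since $[a^*,b]=0$, we have $[a^*,[a,b]]=[[a^*,a],b]=[\pm2x,b]=b$. Each of the six cases therefore contributes
$$
-\tfrac14\tr_{\g_{\pm1/2}}(\ad t)^2=-\tfrac14\,m_i.
$$

Altogether $(F|F)=-\frac68\,m_i(\hb_i+2)$, and \eqref{norm} gives the claim.
\end{proof}

\begin{rem}\label{values}
For comparison we list the resulting values, which are not used in any proof. In the second column $n\ge7$, and in the first the value $n-2$ occurs only for $n\ge4$.
$$
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c|c|c|c|c|c|c}
\g&sl(n)&so(n)&sp(2n)&G_2&F_4&E_6&E_7&E_8\\\hline
\hv&n&n-2&n+1&4&9&12&18&30\\
\hb_i&0,\ n-2&2,\ n-6&n&\frac23&4&6&10&18\\
-\delta&\frac n4&\frac{n-4}2&\frac{n+2}8&\frac{10}9&\frac{15}4&6&12&30
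\end{array}
$$
Dividing by $(2\hv)^3$ recovers Drinfeld's values of $\delta$ for the Killing form.
\end{rem}

\section{Minimal \texorpdfstring{$W$}{W}-algebras}
\subsection{The Kac--Wakimoto brackets}
Let $k\ne-\hv$ and $k_i=k+m_i/2$. We recall \cite[Theorem 5.1]{KW}, as corrected in \cite{KW2}; it is reproduced in \cite[Section 2]{AKMPP}. The vertex algebra $W^k(\g,\theta)$ is freely generated by a Virasoro vector $L$ and by primary fields $J^a$ ($a\in\g^\natural$) and $G^v$ ($v\in\g_{-1/2}$), of conformal weights $1$ and $3/2$. For $a\in\g_i^\natural$ and $b\in\g^\natural$,
\begin{equation}\label{JJ}
[{J^a}_\lambda J^b]=J^{[a,b]}+\lambda k_i(a|b)\vac,\qquad [{J^a}_\lambda G^v]=G^{av}.
\end{equation}
Let $\{a_n\}$ be an orthonormal basis of $\g^\natural$. Let $\{y_\gamma\},\{y^\gamma\}$ be dual bases of $\g_{1/2}$, in the sense that $(x_{-\theta}|[y_\gamma,y^{\gamma'}])$ is $1$ for $\gamma=\gamma'$ and $0$ otherwise. Write $a\mapsto a^\natural$ for the orthogonal projection $\g_0\to\g^\natural$, and $T$ for the translation operator. Then
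\begin{align}
{G^v}_{(0)}G^w&=\langle v,w\rangle\Big(\sum_n:J^{a_n}J^{a_n}:-\,2(k+\hv)L\Big)\label{G0}\\
&\qquad+\sum_\gamma:J^{[v,y^\gamma]^\natural}J^{[y_\gamma,w]^\natural}:+\,2(k+1)\,TJ^{[[x_\theta,v],w]^\natural},\notag\\
{G^v}_{(1)}G^w&=4(k+1)J^{[[x_\theta,v],w]^\natural}+\sum_\gamma J^{[[v,y^\gamma],[y_\gamma,w]]^\natural}.\label{G1}
\end{align}
The polynomial $p(k)$ of \cite{AKMPP} is defined by
\begin{equation}\label{defp}
{G^v}_{(2)}G^w=4p(k)\langle v,w\rangle\vac.
\end{equation}
That the product has this form will come out of the proof of Proposition \ref{pk}.

The coefficients in \eqref{G0} and \eqref{G1} are described by two identities, valid for $a,b\in\g^\natural$:
\begin{equation}\label{coeff}
([[x_\theta,v],w]|a)=\langle av,w\rangle,\qquad \sum_\gamma([v,y^\gamma]|a)([y_\gamma,w]|b)=2\langle bav,w\rangle.
\end{equation}
The first follows from invariance of the form. For the second, every $z\in\g_{-1/2}$ equals $2[x_{-\theta},[x_\theta,z]]$, whence $\sum_\gamma(z|y^\gamma)y_\gamma=2[x_\theta,z]$. The sum in \eqref{coeff} is therefore
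$$
-\sum_\gamma(av|y^\gamma)(y_\gamma|bw)=-2\langle av,bw\rangle=2\langle bav,w\rangle.
$$

\subsection{Factorization of \texorpdfstring{$p(k)$}{p(k)}}
By \eqref{JJ} and the commutator formula, for $t\in\g^\natural$ and $n\geq0$ we have
\begin{equation}\label{raise}
{J^t}_{(1)}\big({G^v}_{(n)}G^w\big)={G^{tv}}_{(n+1)}G^w.
\end{equation}
This device is used in \cite[Lemma 3.1]{AKMPP} to show that $k_i$ divides $p(k)$. Here we also determine the quotient.

\begin{proposition}\label{pk}\
\begin{enumerate}
\item For every component $\g_i^\natural$, formula \eqref{defp} holds with $p(k)=k_i\,(k+1+\hb_i/2)$.
\item If $\g_i^\natural$ and $\g_j^\natural$ are distinct components, then $p(k)=k_ik_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $t\in\g_i^\natural$. In $U(\g^\natural)$ the elements $\sum_n[t,a_n]a_n$ and $\sum_na_n[t,a_n]$ have sum $0$, because the Casimir element is central, and difference $2\hb_it$. So $\sum_n[t,a_n]a_n=\hb_it$. Since $x$ is central in $\g_0$, \eqref{coeff} gives
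\begin{align*}
\sum_\gamma([[v,y^\gamma],[y_\gamma,w]]|t)&=2\sum_{n,l}([a_n,a_l]|t)\langle a_la_nv,w\rangle\\
&=2\sum_n\langle[t,a_n]a_nv,w\rangle=2\hb_i\langle tv,w\rangle.
\end{align*}
Applying ${J^t}_{(1)}$ to \eqref{G1} and using \eqref{JJ}, \eqref{coeff} and \eqref{raise}, we find
$$
{G^{tv}}_{(2)}G^w=k_i\big(4(k+1)+2\hb_i\big)\langle tv,w\rangle\vac.
$$
The vectors $tv$ span $\g_{-1/2}$ by Lemma \ref{grading}(2), so (1) follows.

(2) Let $t\in\g_i^\natural$ and $t'\in\g_j^\natural$. We have ${J^t}_{(1)}L=J^t$, ${J^t}_{(1)}TJ^a=J^{[t,a]}$ and
$$
{J^t}_{(1)}:J^aJ^b:\;=J^{[[t,a],b]}+k_i(t|a)J^b+k_i(t|b)J^a.
$$
Moreover ${J^{t'}}_{(1)}$ kills the currents of $\g_i^\natural$. Hence ${J^{t'}}_{(1)}{J^t}_{(1)}$ kills $L$ and $TJ^a$, and sends $:J^aJ^b:$ to $k_ik_j\big((t|a)(t'|b)+(t|b)(t'|a)\big)\vac$. When this operator is applied to \eqref{G0}, only the sum over $\gamma$ survives, because $(t|t')=0$. As $t$ and $t'$ commute, \eqref{coeff} and \eqref{raise} give
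$$
{G^{t'tv}}_{(2)}G^w=4k_ik_j\langle t'tv,w\rangle\vac.
$$
The vectors $t'tv$ span $\g_{-1/2}$, again by Lemma \ref{grading}(2).
\end{proof}

\begin{theorem}[Kac--M\"oseneder Frajria--Papi]\label{finale}
For every component $\g_i^\natural$,
$$
\delta=-\frac12\Big(\frac{\hv-\hb_i}2\Big)\Big(\frac{\hb_i}2+1\Big).
$$
For any two distinct components $\g_i^\natural,\g_j^\natural$,
$$
\hb_i+\hb_j=\hv-2\qquad\text{and}\qquad\delta=-\frac12\Big(\frac{\hv-\hb_i}2\Big)\Big(\frac{\hv-\hb_j}2\Big).
$$
In all cases
$$
p(k)=k^2+\Big(\frac{\hv}2+1\Big)k-2\delta.
$$
\end{theorem}
\begin{proof}
The first formula is Proposition \ref{delta}. Comparing the two parts of Proposition \ref{pk} gives $m_j/2=1+\hb_i/2$, which yields the next two. By Proposition \ref{pk}(1), $p(k)=(k+r_1)(k+r_2)$ with
\begin{equation}\label{roots}
r_1=\frac{\hv-\hb_i}2,\qquad r_2=1+\frac{\hb_i}2.
\end{equation}
These numbers have sum $\hv/2+1$ and product $-2\delta$.
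\end{proof}

\section{The \texorpdfstring{$R$}{R}-matrix}
It remains to identify $r_1,r_2$ as poles of the $R$-matrix. This follows from Theorem \ref{finale} and \cite[Section 5.4]{CP}, as explained in \cite{KMP} for $\g\neq sl(n)$. We give a direct argument. The method, projecting the intertwining relation onto isotypic components, is a standard one, and our bases are essentially those of \cite{CP}.

For an operator $E$ on $\V$ write $E_1=E\otimes1$ and $E_2=1\otimes E$, and let $\Omega=\sum_\lambda(X_\lambda)_1(X_\lambda)_2$. Under the coproduct of $Y(\g)$, the element $J(X)$ acts on a tensor product as $J(X)_1+J(X)_2+\frac12[X_1,\Omega]$. Let $\V(u)$ be obtained from $\V$ by replacing $J(X)$ with $J(X)+uX$. By Lemma \ref{grading}(2) we have $r_1,r_2>0$, so $\delta\neq0$ and $\V$ is irreducible. For generic $u$ there is then a unique $Y(\g)$-homomorphism
$$
I(u):\V\otimes\V(u)\to\V(u)\otimes\V
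$$
fixing $x_\theta\otimes x_\theta$, and it is rational in $u$ (see \cite{Dr,CP}). The $R$-matrix is $I(u)$ composed with the flip.

By uniqueness $I(u)$ commutes with $\Aut\g$, which we let act trivially on $\eps$. Up to a scalar, the bracket is the only $\Aut\g$-equivariant map $\g\otimes\g\to\g$; the symmetric product on $sl(n)$ changes sign under $X\mapsto-X^T$. Thus the adjoint $\Aut\g$-isotypic component of $\V\otimes\V$ is the sum of the images of
$$
s(X)=X\otimes\eps+\eps\otimes X,\quad d(X)=X\otimes\eps-\eps\otimes X,\quad c(X)=\frac1{\hv}\sum_\lambda[X,X_\lambda]\otimes X_\lambda.
$$
The trivial component is spanned by $\eps\otimes\eps$ and $C=\sum_\lambda X_\lambda\otimes X_\lambda$. For $\g\ne sl(n)$ these are also the isotypic components under $\g$. Put
$$
\rho=\frac{1+u}{1-u},\quad
M(u)=\begin{pmatrix}1&u\\-(u+1+\frac{\hv}2)&-2\delta\end{pmatrix},\quad
N(u)=\begin{pmatrix}\delta&1\\0&\hv(u-\frac{\hv}2)\end{pmatrix}.
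$$
Theorem \ref{finale} says that $\det M(u)=p(u)$.

\begin{theorem}\label{Rmatrix}
The operator $I(u)$ multiplies $d$ by $\rho$. It preserves the spans of $(s,c)$ and of $(\eps\otimes\eps,C)$, and its matrices in these bases are
$$
P(u)=M(u)\begin{pmatrix}1&0\\0&\rho\end{pmatrix}M(-u)^{-1},\qquad P_0(u)=N(u)^{-1}P(u)N(-u).
$$
The poles of the adjoint and trivial blocks, taken together, are exactly $1$, $\hv/2$ and the opposites $r_1,r_2$ of the roots of $p(k)$.
\end{theorem}
\begin{proof}
Let
$$
K_u(X)=J(X)_1+J(X)_2+\tfrac u2(X_1-X_2)+\tfrac14[X_1-X_2,\Omega].
$$
Up to the term $\frac u2(X_1+X_2)$, which commutes with $I(u)$, the element $J(X)$ acts by $K_{-u}(X)$ on the source of $I(u)$ and by $K_u(X)$ on its target. Hence
\begin{equation}\label{intertwine}
I(u)K_{-u}(X)=K_u(X)I(u).
\end{equation}
If $\Omega z=\kappa z$, then
\begin{equation}\label{K}
K_u(X)z=(J(X)_1+J(X)_2)z+\tfrac14(2u+\kappa-\Omega)(X_1-X_2)z.
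\end{equation}
The eigenvalue of $\Omega$ is $2$ on $x_\theta\otimes x_\theta$, $-\hv$ on $c(\g)$ and $-2\hv$ on $C$. It is $0$ on tensors with a factor $\eps$ and, by \cite{Ko}, on $U_2$. Let $\pi$ be the projection onto the adjoint component. It commutes with $I(u)$ and satisfies $\pi(X\otimes Y)=\frac12c([X,Y])$; in particular it kills $S^2\g$.

Set $e=x_\theta$ and $f=2x_{-\theta}$, so that $(e|f)=1$ and $[[f,e],e]=-2e$. Take $0\neq v\in\g_{-1/2}$, and put $y=[v,e]\neq0$ and $z=y\otimes e-e\otimes y\in U_2$. Then \eqref{action} and \eqref{K} give
\begin{align}
K_u(v)(e\otimes e)&=\tfrac{1+u}2\,z,& \pi K_u(f)z&=d(y),\label{R1}\\
\pi K_u(f)(e\otimes e)&=\big(s-(u+1+\tfrac{\hv}2)c\big)(e),& 2\pi K_u(X)d(Y)&=(us-2\delta c)([X,Y]),\label{R2}\\
K_u(X)(\eps\otimes\eps)&=\delta s(X),& K_u(X)C&=\big(s+\hv(u-\tfrac{\hv}2)c\big)(X).\label{R3}
\end{align}
We substitute these in \eqref{intertwine}, recalling that $I(u)$ fixes $e\otimes e$. From \eqref{R1} we get $I(u)z=\rho z$, and then $I(u)d=\rho d$. The coefficients in \eqref{R2} are the columns of $M(u)$, so $P(u)M(-u)=M(u)\,\mathrm{diag}(1,\rho)$. In the same way \eqref{R3} gives $P(u)N(-u)=N(u)P_0(u)$.

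Since $\det M(-u)=p(-u)$ and $\det N(u)=\delta\hv(u-\hv/2)$, there are no poles other than $1,\hv/2,r_1,r_2$. Each of these is a pole of
$$
\det P_0(u)=\frac{(\hv/2+u)(1+u)\,p(u)}{(\hv/2-u)(1-u)\,p(-u)},
$$
because they are positive and the numerator has only negative zeros.
\end{proof}

\begin{thebibliography}{AKMPP}
\bibitem[AKMPP]{AKMPP} D.~Adamovi\'c, V.~G. Kac, P.~M\"oseneder Frajria, P.~Papi, O.~Per\v se, {\em Conformal embeddings of affine vertex algebras in minimal $W$-algebras I: Structural results}, J. Algebra \textbf{500} (2018), 117--152.

\bibitem[CP]{CP} V.~Chari, A.~Pressley, {\em Fundamental representations of Yangians and singularities of $R$-matrices}, J. Reine Angew. Math. \textbf{417} (1991), 87--128.

\bibitem[Dr]{Dr} V.~G. Drinfeld, {\em Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. \textbf{32} (1985), 254--258.

\bibitem[GRW]{GRW} N.~Guay, V.~Regelskis, C.~Wendlandt, {\em Equivalences between three presentations of orthogonal and symplectic Yangians}, Lett. Math. Phys. \textbf{109} (2019), 327--379.

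\bibitem[KMP]{KMP} V.~G. Kac, P.~M\"oseneder Frajria, P.~Papi, {\em Yangians versus minimal $W$-algebras: a surprising coincidence}, Commun. Contemp. Math. \textbf{23} (2021), 2050036. Statement numbers refer to arXiv:1912.07404.

\bibitem[KW]{KW} V.~G. Kac, M.~Wakimoto, {\em Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004), 400--458.

\bibitem[KW2]{KW2} V.~G. Kac, M.~Wakimoto, {\em Corrigendum to ``Quantum reduction and representation theory of superconformal algebras''}, Adv. Math. \textbf{193} (2005), 453--455.

\bibitem[Ko]{Ko} B.~Kostant, {\em Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology \textbf{3} (1965), 147--159.
\end{thebibliography}
\end{document}
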